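# Stable regimes are dense in the three-dimensional cylindrical stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the billiard inside a circular cylinder closed by a flat base and by a plane inclined at $\pi/4$. Gilbert and Sanders argued that it is ergodic and fully chaotic on certain intervals of its height parameter, separated by windows of nonlinear stability. We prove that no interval of ergodicity exists: for an open and dense set of heights, invariant tori fill a set of positive measure. We first show that a family of periodic orbits is surrounded by such tori when its transverse rotation angle has a strict local minimum. No twist condition has to be checked. This establishes the known windows of the diagonal planar and symmetric helical orbits, and adds new ones. We then construct, in every interval of heights, a family with such a minimum.

## 1. Introduction

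Two mechanisms are known to produce chaos in billiards: dispersion by convex obstacles [1] and defocusing by concave mirrors [2]. The second is delicate beyond two dimensions, where curved walls easily create stable orbits [3]. Cylindrical walls, which focus in one direction only, offer a way around this difficulty. Papenbrock's stadium [4], proved chaotic by Bunimovich and Del Magno [5], is the best-known example.

Gilbert and Sanders [6, 7] introduced a simpler convex table, a single cylinder cut by an oblique plane at a variable height $h$. They studied periodic orbits which come in continuous families, and found that transverse oscillations exert a force along the family, which is sometimes restoring. From the signs of certain quadratic forms, supported by simulations, they inferred windows of nonlinear stability. Between these windows they concluded that the billiard is ergodic with four non-zero Lyapunov exponents, in particular for

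$$-1<h<\tfrac{1}{\sqrt2}-1,\qquad \tfrac{3\sqrt2}{4}-1<h<\tfrac16,\qquad \tfrac\pi2-1<h<\tfrac43 .\tag{1}$$

We know of no later work which proves either conclusion.

Our goal is to prove the first conclusion, in the form of a KAM theorem, and to disprove the second on every interval of heights. The restoring force is that of [6]. We treat it as an instance of trapping by an adiabatic invariant, in the spirit of Arnold's work on magnetic mirrors [8]. Elliptic islands are known to occur for dense sets of parameters in some two-dimensional systems, such as the standard map [9]; see also [10] for smoothed stadia. Our construction is different, and uses long orbits of the polygonal billiard contained in the plane of symmetry of the table.

The paper is organised as follows. Section 2 states the result, and section 3 gives the stability criterion. Section 4 applies it to short orbits and section 5 to long ones. Section 6 assembles the proof. Some elementary inequalities are checked in the appendix.

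## 2. The cylindrical stadium billiard

With $H=1+h>-1$, the table is

$$Q_H=\{x^2+y^2\le1,\quad 0\le z\le H-y\}.$$

The edges of the base have angle $\pi/2$ or $\pi/4$, and disappear when the table is unfolded in its flat faces [6]. We call an orbit *regular* if it avoids the remaining edge, where the cylinder meets the oblique plane. The return map near a regular periodic orbit is a four-dimensional analytic symplectic map.

**Theorem 1.** *There is an open and dense set $\mathcal S\subset(-1,\infty)$ such that, for $H\in\mathcal S$, the billiard in $Q_H$ has invariant sets of arbitrarily small positive measure made of quasi-periodic invariant tori. In particular it is not ergodic, and all its Lyapunov exponents vanish on a set of positive measure.*

The plane $x=0$ is invariant, and we call its orbits *planar*. It cuts $Q_H$ in a right isosceles triangle if $H\le1$ and in a trapezoid if $H>1$. We call the vertex $(y,z)=(-1,H+1)$ the *tip*. The trapezoid also has an *obtuse corner* at $(1,H-1)$.

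Planar periodic orbits form families of parallel orbits, which we label by an affine transverse coordinate $\epsilon$. A family can be continued through the tip, whose angle is $\pi/4$, although the tip orbit itself is not regular.

## 3. Periodic orbit families

### 3.1. Linear stability

In all the families we consider, the velocity has no $x$-component at the collisions with the oblique plane. Take a frame transverse to the ray whose first vector is horizontal (along $x$ for planar orbits). Every reflection preserves this frame up to signs, and the curvature of the cylinder acts only on the first vector.

The linearised return map therefore splits in two blocks. Along the family it is the shear $\begin{pmatrix}1&\ell\\0&1\end{pmatrix}$, where $\ell>0$ is the length of the orbit. The other block is, up to sign, the monodromy of

$$X''+\sum_j\kappa_j\,\delta(s-s_j)\,X=0,\qquad \kappa_j=2v_j/c_j .\tag{2}$$

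Here $s_j$ are the collisions with the cylinder, $v_j$ is the horizontal speed, and $2c_j$ is the length of the chord in horizontal projection. For planar orbits $c_j=1$.

Write $(X,X')\propto(\sin\varphi,\cos\varphi)$, and let the *rotation angle* $\rho$ be the mean increase of $\varphi$ per period. It is continuous, and non-decreasing in the $\kappa_j$ and in the flights $\tau_j=s_{j+1}-s_j$. The block is elliptic exactly when $\rho\notin\pi\mathbb Z$.

Let $b_j=1/\kappa_j$, and let $(-1)^j\psi_j$ be the value of $X'$ on the $j$th flight. Then (2) becomes $J\psi=0$, where $J$ is the Jacobi operator with quadratic form

$$\sum_j\lambda_j|\psi_j|^2+\sum_j b_j|\psi_j-\psi_{j-1}|^2,\qquad \lambda_j=\tau_j-2b_j-2b_{j+1}.$$

We call $\lambda_j$ the *reduced flights*. Let $J_\vartheta$ be the restriction of $J$ to sequences multiplied by $e^{i\vartheta}$ over a period, and let $T$ be the trace of the transfer matrix of $\psi$. Then $\det J_\vartheta=(T-2\cos\vartheta)\prod b_j$.

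By Sturm's oscillation theory [11], a real solution $\psi$ changes sign on average $\frac1\pi\int_0^\pi\operatorname{ind}J_\vartheta\,d\vartheta$ times per period, where $\operatorname{ind}$ counts negative eigenvalues. Since $X'$ changes sign $\rho/\pi$ times,

$$\rho=\pi N-\int_0^\pi\operatorname{ind}J_\vartheta\,d\vartheta,\tag{3}$$

where $N$ is the number of collisions with the cylinder. In particular, $\rho$ crosses a value congruent to $\pi/2$ modulo $\pi$ exactly when an eigenvalue of $J_{\pi/2}$ crosses zero, and in the same direction.

A reduced flight vanishes unless it meets the oblique plane. Eliminating the vanishing ones leaves the index unchanged, and merges $n$ successive bonds of weight $b$ into one of weight $b/n$.

Suppose that two flights $\lambda_0\pm\xi$ remain, joined by bonds $b_1\ge b_2$. Put $d=\lambda_0+b_1+b_2$ and $f(\vartheta)=b_1+b_2e^{i\vartheta}$. Then

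$$\operatorname{spec}J_\vartheta=\Big\{d\pm\sqrt{\xi^2+|f|^2}\Big\},\qquad T(\xi)=\frac{d^2-\xi^2-b_1^2-b_2^2}{b_1b_2}.\tag{4}$$

### 3.2. Nonlinear stability

We say that a family has a *well* at a regular orbit if $\rho(\epsilon)$ has a strict local minimum there, with value $\rho_0\notin\frac\pi3\mathbb Z$.

**Theorem 2.** *Every neighbourhood of a well contains an invariant set of positive measure made of quasi-periodic invariant tori.*

*Proof.* Place the well at $\epsilon=0$. By analyticity, $\rho(\epsilon)=\rho_0+a\epsilon^{2r}+\dots$ with $a>0$ and $r\geq 1$.

Let $F$ be the return map. Choose canonical coordinates $(\epsilon,p)$ for the shear and $\zeta\in\mathbb C$ for the elliptic block, and put $I=|\zeta|^2/2$. The semisimple part $R$ of $DF$ is a rotation of $\zeta$ whose order is not $1$, $2$ or $3$.

By the normal form theorem for symplectic maps [12], an analytic symplectic change of variables gives $F=R\circ\phi^1_K$ up to terms of order $4r+3$. Here $\phi^t_K$ is the flow of an $R$-invariant polynomial $K$ with quadratic part $\ell p^2/2$. Invariance under $R$ implies

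$$K=K_0(\epsilon,p)+IK_1(\epsilon,p)+O(|\zeta|^4).$$

On the curve of fixed points of $F$, both $\zeta$ and $\nabla K_0$ vanish to the order of the remainder. A change $p\mapsto p-g(\epsilon)$ moves this curve to $p=0$. To the same accuracy, $K_0$ is then divisible by $p^2$, and comparing eigenvalues along the curve gives $K_1(\epsilon,0)=a\epsilon^{2r}+\dots$.

Rescale $(\epsilon,p,\zeta)$ by $(\delta,\delta^{2r+1},\delta^{r+1})$, which multiplies the symplectic form by $\delta^{2r+2}$. The terms $p^2$ and $I\epsilon^{2r}$ have weight $4r+2$, and all other terms of $K$ have greater weight. On bounded complex domains, therefore,

$$F=R\circ\phi_{\hat K}^{\delta^{2r}}+O(\delta^{2r+1}),\qquad \hat K=\tfrac12\ell p^2+aI\epsilon^{2r}.$$

The isometry $R$ commutes with this flow. For $q=\lfloor\delta^{-2r}\rfloor$, Gronwall's inequality thus gives $F^q=R^q\circ\phi^1_{\hat K}+O(\delta)$. Let $\delta\to0$ along a sequence for which $R^q$ converges.

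The limit of $F^q$ is integrable. If $I'$ is the action of the $(\epsilon,p)$ oscillation, scaling gives $\hat K=C\,I^\alpha I'^\beta$ with $\alpha=1/(r+1)$ and $\beta=2r/(r+1)$. Its Hessian determinant is

$$C^2\alpha\beta(1-\alpha-\beta)\,I^{2\alpha-2}I'^{\,2\beta-2}\ne0 .$$

The KAM theorem [13] states that an exact symplectic analytic map, close enough to an integrable one with non-degenerate frequency map, has a set of positive measure of Lagrangian quasi-periodic tori. It applies to $F^q$, which is exact because it is defined on a ball. The images of these tori under $F^j$, $0\leq j<q$, remain bounded in the rescaled variables, and form the required set. ∎

On these tori the derivative grows at most linearly, so the Lyapunov exponents vanish.

Let $\mathcal S$ be the set of $H$ for which a planar family, or a family of section 4.1, has a well. These families persist when $H$ changes slightly; in the planar case this is because the angles of the polygon are fixed. A strict local minimum persists too, and remains strict by analyticity. Hence **$\mathcal S$ is open**, and it remains to prove that it is dense.

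### 3.3. Locating wells

**Lemma 3.** *Consider planar families which avoid the obtuse corner and depend continuously on a parameter in $[0,1]$, with $H$ allowed to vary. Let $\rho_*\equiv\pi/2 \pmod\pi$. Suppose that $\min_\epsilon\rho<\rho_*$ for the first family and $\min_\epsilon\rho>\rho_*$ for the last. Suppose also that either*

1. *$\epsilon$ ranges over $[-\epsilon_1,\epsilon_1]$, and $\rho(\pm\epsilon_1)>\rho_*$ for every family; or*
2. *$\epsilon$ ranges over a circle, and every family contains a tip orbit.*

*Then one of the families has a well.*

*Proof.* Near a tip orbit, two collisions of strengths $\kappa,\kappa'$ lie a small distance $s$ apart, and their order is exchanged at the tip. Let $A(s)$, $B$, $B'$ be the matrices of the flight and of the two kicks in (2).

The true product is $B'A(s)B$, while analytic continuation from the other side gives $A(s)BA(-s)B'A(s)$. Up to $O(s^2)$, the first equals the second with an additional kick of strength $-2\kappa\kappa's$. So $\rho$ is continuous, and at an elliptic tip orbit its derivative jumps strictly downwards. Such an orbit cannot be a local minimum.

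By continuity, some family has $\min\rho=\rho_*$, and the minimum is attained at an interior regular orbit. If it were not strict, $\rho$ would be constant up to the next tip orbit or up to $\pm\epsilon_1$. Both cases are excluded. ∎

## 4. Short periodic orbits

### 4.1. Orbits perpendicular to the oblique plane

*Existence.* Let $1\le m\le n$ with $m$ odd, and put $\phi=m\pi/2n$ and $c=\sin\phi$. Launch the particle along the normal to the oblique plane from the point $(\cos\phi,a,H-a)$, where $|a|<c$.

Its horizontal projection follows chords of length $2c$ and turns by $2\phi$ at each collision. After $n$ collisions it moves in the $+y$ direction. The horizontal and vertical speeds are equal, so the particle returns perpendicularly to the plane at $y=a'$, after one reflection on the base, provided that

$$2nc+a+a'=2H-a-a',\qquad |a'|<c .$$

It cannot meet the plane earlier, since $y+z$ is monotone on the way down and on the way up. The orbit then retraces itself.

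*Stability.* In units of horizontal length the reduced flights are $2a$ and $2a'$. Thus (4) applies with $\lambda_0=H-nc$ and $b_1=b_2=c/2n$. If $-c/n<d<0$, zero lies in the upper band at $\xi=0$, and this band rises with $|\xi|$. By (3), $\rho$ has a strict minimum at $\xi=0$. The resonances $T(0)=\pm1$ exclude two heights, and we obtain the following.

**Proposition 4.** *Apart from two points, $\mathcal S$ contains the interval*

$$\Big(n-\frac2n\Big)\sin\frac{m\pi}{2n}<H<\Big(n-\frac1n\Big)\sin\frac{m\pi}{2n}.\tag{5}$$

For $m=n$, and for $m=1$ with $n=2,3$, these are the windows reported in [6]. When $m$ does not divide $n$, the orbits project onto star polygons and do not appear there. The cases $m=1$, $n=7$ and $n=9$ contain $(1.495,1.525]$ and $[1.525,1.543)$ respectively.

### 4.2. Planar orbits

*Existence.* Let $H>1$. Along a planar orbit the ratio $|\dot y/\dot z|$ alternates between $t>1$ (*shallow*) and $1/t$ (*steep*) at the reflections on the oblique side.

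A *passage* leaves this side at $y=a$, downwards and to the left. It makes an odd number $n$ of collisions with the cylinder and one with the base, and returns at $y=a'$. Choose the unit of length so that shallow collisions have $\kappa=2$; steep ones then have $\kappa=2/t$. The reduced flight through a reflection at $y=a$ is $\lambda=(1+t)a$.

Comparing the horizontal length $2n+a+a'$ with the vertical length $2H-a-a'$ gives

$$\begin{aligned}\text{steep:}&\quad \lambda+\lambda'=2(H-nt),&& b=t/2n,\\ \text{shallow:}&\quad \lambda+\lambda'=2(Ht-n),&& b=1/2n.\end{aligned}\tag{6}$$

An alternating sequence of passages satisfying (6) is a regular orbit if

$$t-3<\lambda<t+1\tag{7}$$

for all its flights. The upper bound says that $a<1$. The lower bound says that the shallow passage goes below the obtuse corner.

*A family with four passages.* Take two steep passages with $n=1$, and two shallow ones with $n=1$ and $n=3$. Then (6) gives $t=(H+2)/(H+1)$, and the flights are $Ht-3\pm\xi$ and $Ht-1\mp\xi$. Put $\tau=t/2$, $A=H-\tau-\frac56$ and $B=A+\frac73$. Expanding the $4\times4$ determinant gives

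$$T=\frac{12}{\tau^2}\Big[\big(A^2-\xi^2-\tfrac1{36}\big)\big(B^2-\xi^2-\tfrac14\big)-2\tau^2(AB-\xi^2)+\tau^4\Big].$$

Let $1.54\le H\le1.605$. Then (7) holds near $\xi=0$, and $0<A<0.08$. The coefficient of $\xi^2$ is negative, so $T$ has a strict maximum at $\xi=0$. At that point $J_0$ and $J_\pi$ split into the blocks

$$\begin{pmatrix}A\pm\frac16&-\tau\\-\tau&B\pm\frac12\end{pmatrix},$$

with equal signs for $J_0$ and opposite signs for $J_\pi$.

As $H$ grows, $A$ and $B$ increase and $\tau$ decreases. Evaluating at the endpoints,

$$(A+\tfrac16)(B+\tfrac12)>0.50>\tau^2,\qquad (A+\tfrac16)(B-\tfrac12)<0.472<\tau^2 .$$

Hence $\operatorname{ind}J_0=1$ and $\operatorname{ind}J_\pi=2$. Zero lies in the second band, where by (3) $\rho$ decreases with $T$. So $\rho$ has a strict minimum, and **$\mathcal S$ contains $[1.54,1.605]$ apart from finitely many resonant points**. This interval already overlaps the third range in (1).

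## 5. Long planar orbits

### 5.1. The range $0<H<1$

*Existence.* The triangle unfolds to a square of side $2(1+H)$. Its orbits of slope $(m+1)/m$ are all periodic. They form a circle, which contains tip orbits; let $\rho_m(\epsilon,H)$ be their rotation angle.

*Stability.* The orbits of slope $1$ are described by (4), with $b_1=b_2=\frac12$ and flights $(1+H)(1\pm\nu)-2$, where $|\nu|\le1$. Their rotation angle $\rho_\infty(\nu,H)$ is non-decreasing in $H$. It is strictly increasing at $\nu=0$, where $T=4H^2-2\in(-2,2)$. Its average $\bar\rho(H)$ over $\nu$ is therefore strictly increasing.

For large $m$, an orbit of slope $(m+1)/m$ drifts uniformly through this family. Cut it into blocks of $M$ turns. On each block, the increase of $\varphi$ differs by a bounded amount from that given by the rotation angle of a nearby orbit of slope $1$. Letting $m\to\infty$ and then $M\to\infty$ shows that $\rho_m/m$ converges, uniformly in $\epsilon$, to a fixed positive multiple of $\bar\rho(H)$.

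Given $H_1<H_2$, the quantity $\min_\epsilon\rho_m$ thus increases by more than $\pi$ between $H_1$ and $H_2$ when $m$ is large. By Lemma 3, **$\mathcal S$ is dense in $(0,1)$**.

### 5.2. Orbits winding around a family with two passages

For $H>1$ the obtuse corner cuts the families short, and the minimum of $\rho$ may lie at an endpoint. We need finer information.

Let $(n_1,n_2)$, with $n_1\le n_2$ odd, denote the family made of a steep passage with $n_1$ collisions and a shallow one with $n_2$. By (6) and (7), it has slope $t=t_0$ and flights $\lambda_0\pm\xi$ with $|\xi|<w$, where

$$t_0=\frac{H+n_2}{H+n_1},\qquad \lambda_0=H-n_1t,\qquad w=\min(\lambda_0+3-t,\ t+1-\lambda_0).$$

Its bonds are $b_1=t/2n_1$ and $b_2=1/2n_2$.

If $\lambda_0>-2b_2$, then (4) shows that $T(\xi)<-2$ exactly when $|\xi|>\xi_0$, where

$$\xi_0^2=d^2-(b_1-b_2)^2=(\lambda_0+2b_1)(\lambda_0+2b_2).$$

Define

$$\Theta=\frac1{2\pi}\int_0^{2\pi}(d^2-|f|^2)_+^{1/2}d\vartheta,\qquad c_1=\int_0^{2\pi}(|f|^2-d^2)_+^{1/2}d\vartheta,\qquad c_2=2\int_{\xi_0}^w\operatorname{arccosh}\frac{-T(\xi)}2\,d\xi .$$

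We shall assume

$$\lambda_0>-2b_2,\qquad\lambda_0\ne0,\qquad \xi_0<w,\qquad c_1<c_2.\tag{A}$$

Note that $c_1=0$ when $\lambda_0>0$. We use $\lambda_0<0$ only when $b_1>b_2$.

For a nearby slope $t$, the flights drift according to

$$\lambda^\pm_m=\lambda_0\pm\eta(m+\epsilon),\qquad \eta=2(t-t_0)(H+n_1).\tag{8}$$

The bond $b_1$ joins $\lambda_m^+$ to $\lambda_m^-$, and $b_2$ joins $\lambda_m^-$ to $\lambda_{m+1}^+$.

*The infinite chain.* Let $D(\epsilon)$ be the Jacobi operator given by (8) for all $m\in\mathbb Z$. We use the Fourier duality familiar from Wannier–Stark ladders. Setting $\hat\psi^\pm=\sum_m\psi_m^\pm e^{i(m+\epsilon)\vartheta}$ turns $D\psi=E\psi$ into the periodic Dirac system

$$i\eta\,\hat\psi'=\begin{pmatrix}d-E&-f\\ \bar f&E-d\end{pmatrix}\hat\psi,\qquad \hat\psi(\vartheta+2\pi)=e^{2\pi i\epsilon}\hat\psi(\vartheta).\tag{9}$$

The eigenvalues thus solve $\Delta(E)=2\cos2\pi\epsilon$, where $\Delta$ is the trace of the monodromy of (9).

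By Floquet theory [14], the set $|\Delta|\le2$ consists of bands on which $\Delta$ is alternately decreasing and increasing. Each band carries one eigenvalue $E(\epsilon)$. On a band where $\Delta$ decreases, $E(\epsilon)$ increases on $[0,\frac12]$; we call such a band *rising*.

For $E$ near zero and $\eta\to0$, the classical WKB formulas [15] give the following, locally uniformly in the parameters.

- If $\lambda_0>0$, the matrix in (9) has distinct real eigenvalues, and $\Delta=2\cos2\pi\Phi+o(1)$.
- If $-2b_2<\lambda_0<0$, there are two simple turning points per period, and $\Delta=\Gamma\,(\sin2\pi\Phi+o(1))$ with $\Gamma\to+\infty$.

In both cases

$$\Phi=\Theta/|\eta|+\Phi_1,\tag{10}$$

where $\Theta$ is evaluated at $d-E$, and $\Phi_1$ is continuous in the parameters for each sign of $\eta$.

To put the second case in scalar form, write $f=|f|e^{i\phi}$ and $\tilde d=d-E+\eta\phi'/2$. Then $Y=e^{-i\phi/2}\hat\psi^++e^{i\phi/2}\hat\psi^-$ solves

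$$\eta^2\big(Y'/(\tilde d+|f|)\big)'+(\tilde d-|f|)Y=0 .$$

We draw two consequences. First, since $\partial_d\Theta>0$, each integer $j$ in the range of $\Phi$ corresponds to a rising band whose lower edge satisfies $\Phi=j+o(1)$. This band has width $O(\eta)$ and can be followed continuously in the parameters.

Second, freezing the coefficients of (9) on short intervals bounds its propagator by

$$\exp\Big(\Big(\int(|f|^2-d^2)_+^{1/2}d\vartheta+o(1)\Big)\Big/|\eta|\Big)$$

when $E=o(1)$. Variation of constants then gives $|\Delta'(E)|\le e^{(c_1+o(1))/|\eta|}$. For fixed $\epsilon_1\in(0,\frac12)$, a rising band near zero therefore satisfies

$$E(\epsilon_1)-E(0)\ge e^{-(c_1+o(1))/|\eta|}.\tag{11}$$

From now on $\Phi$ denotes the value of (10) at $E=0$.

*Closing the chain.* A *winding family* is a planar family, defined for $|\epsilon|\le\epsilon_1$, which follows (8) for $|m|\le k$ and is then closed by a connecting piece. We require that time reversal exchanges $\epsilon$ and $-\epsilon$, so that $\rho$ is even, and that the tip is met at most for $\epsilon=0$.

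Let $G$ be the transfer matrix of the connecting piece. We write it in the eigenbases of the period matrices at its two ends, with the expanding vectors first. An *arc* is a continuous one-parameter set of winding families with the same $k$.

**Proposition 5.** *Suppose that (A) holds at $H_0$. Suppose there is a sequence of arcs on which $\eta\to0$, $k|\eta|\to w$ and $H\to H_0$, and that, for fixed $\epsilon_1,\delta>0$,*

1. *$|G_{11}|\ge\delta\|G\|$ throughout;*
2. *along each arc, $\Phi$ passes from $j-\delta$ to $j+\delta$ for some integer $j$.*

*Then $H_0$ lies in the closure of $\mathcal S$.*

*Proof.* Choose $c_1<c_3<c_2$ and put $\beta=e^{-c_3/|\eta|}$. Fix $\xi_1\neq d$ slightly above $\xi_0$. Let $Z$ be the block, common to $D$ and $J_{\pi/2}$, formed by the sites $|m|\le m_1$, where $m_1$ is constant on each arc and $m_1|\eta|\to\xi_1$. We compare the Schur complements of the two operators on $Z$.

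For $|\xi|\ge\xi_1$ the period matrices are hyperbolic and vary slowly, so they preserve narrow cones around their eigendirections. In bases within $O(\eta)$ of the eigenbases, their product between $\xi_1$ and $w$ is $\operatorname{diag}(\Lambda,\Lambda^{-1})$, with

$$|\eta|\log|\Lambda|\to\int_{\xi_1}^w\operatorname{arccosh}(-T/2)\,d\xi .$$

Thus $\Lambda^{-2}=o(\beta)$ if $\xi_1$ is close enough to $\xi_0$. The same holds on the left of $Z$, with a factor $\Lambda'$. Among the basis vectors we may take the solutions of $D\psi=0$ which decay away from $Z$ on either side. These do not vanish at the ends of $Z$, because a Floquet solution of the two-site chain can vanish at a site only if $|\xi|=d$.

By hypothesis 1, the transfer matrix across the whole exterior of $Z$ in the periodic chain is

$$\operatorname{diag}(\Lambda',\Lambda'^{-1})\,G\,\operatorname{diag}(\Lambda,\Lambda^{-1})=\Lambda\Lambda'G_{11}\left[\begin{pmatrix}1&0\\0&0\end{pmatrix}+o(\beta)\right].$$

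Hence the exterior Dirichlet problem is uniquely solvable. Next to each end of $Z$, its solution agrees with the decaying solution of $D\psi=0$ up to $o(\beta)$ times the boundary data. The Schur complements $S_J$ and $S_D$ therefore satisfy

$$\|S_J-S_D\|=o(\beta).\tag{12}$$

The exterior block of $J_{\pi/2}$ stays invertible along the arc for $0\le\epsilon\le\epsilon_1$, so its index is constant.

Let $E_*(\epsilon)$ be the eigenvalue of $D$ in the rising band attached to $j$. The exterior of $D$ has no spectrum near zero. The eigenvalues of the Schur complement of $D-E$ decrease in $E$ with slope at most $-1$, and one of them, say the $i$th, vanishes at $E=E_*$. So the $i$th eigenvalue of $S_D$ has the sign of $E_*$ and modulus at least $|E_*|$.

By (3) and (12), there is therefore a fixed $\rho_*\equiv\pi/2\pmod\pi$ such that

$$E_*(\epsilon)\ge\beta\ \Rightarrow\ \rho(\epsilon)>\rho_*,\qquad E_*(\epsilon)\le-\beta\ \Rightarrow\ \rho(\epsilon)<\rho_* .$$

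By hypothesis 2, $E_*(0)$ changes sign along the arc, with end values of order $\eta$. Take a subarc on which it goes from $-\beta$ to $\beta$ and stays between these values. There $E_*(\epsilon_1)>\beta$ throughout, by (11) and $c_1<c_3$.

At the start of the subarc, $\rho(0)<\rho_*$. At its end, $E_*(\epsilon)\ge\beta$ for all $\epsilon$, because the band is rising. Lemma 3 now gives a well. ∎

### 5.3. Winding around the family $(n,n)$

**Proposition 6.** *For odd $n$, $\mathcal S$ is dense in $\big(n,\ n+1-\frac1{2n}\big)$.*

Put $\mu=H-n$. Here $t_0=1$, $\lambda_0=\mu$, $w=2-\mu$ and $\xi_0=d=\mu+1/n<w$, so (A) holds.

*Existence.* Take $4k+1$ passages with $n$ collisions, the first and last being steep. Follow them by $2k'+1$ passages with $n+2$ collisions. The sum of all flights can be computed from the steep passages or from the shallow ones. By (6), the two sums agree when

$$\frac1\eta=\frac{2k+k'+1}4+\frac{k'}{2(H+n)} .\tag{13}$$

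The largest flight is then $\lambda_0+\eta(k+|\epsilon|)$ and the smallest is $\lambda_0+\eta(k+1-|\epsilon|)-4$. Put $\chi=(t+1-\lambda_0)/\eta-k$. By (7), for small $\eta$ we obtain a winding family defined for $|\epsilon|<\min(\chi,1-\chi)$.

*Stability.* The connecting piece drifts through the family $(n+2,n+2)$, whose flights are $\mu-2\pm\xi$ with $|\xi|\le\mu$. By (4), this family is hyperbolic throughout when $\mu<1-1/(2n+3)$.

Hypothesis 1 therefore holds unless the expanding direction of the first family is mapped, at the junction, to the contracting direction of the second. The other junction is its mirror image. This coincidence cannot hold on an interval of $\mu$. If it did, analytic continuation would give the first family a real eigendirection at $\xi=w$ for $\mu$ slightly above $1-1/2n$, where that orbit is elliptic. So hypothesis 1 fails only at isolated heights.

Fix $H=H_0$. By (13), the condition $\chi\to\frac12$ reads $k'=rk+\text{const}+o(1)$, and it implies $\Phi=\theta k+\text{const}+o(1)$, where

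$$r=\frac{2\mu(H+n)}{(2-\mu)(H+n+2)},\qquad \theta=\frac{\Theta}{2-\mu}.$$

The analytic functions $1,r,\theta$ of $\mu$ are linearly independent: $r$ is non-constant and regular at $\mu=0$, whereas $\theta'\to\infty$ there. Their values are thus rationally independent for all but countably many $H_0$. For such $H_0$, Kronecker's theorem provides $k,k'\to\infty$ with $\chi\to\frac12$ and $\operatorname{dist}(\Phi,\mathbb Z)\to0$.

Now vary $H$ at fixed $k,k'$. Then $\eta\,d\chi/dH$ is bounded, while (13) gives

$$\eta\,\frac{d}{dH}\frac\Theta\eta=\partial_d\Theta-\frac{k'\eta}{2(H+n)^2}\,\Theta+o(1)\ \ge\ \frac14+o(1).$$

We used $\partial_d\Theta>1$, $\Theta<d<\frac32$ and $k'\eta\le2(H+n)$. Varying $H$ by a small fixed multiple of $\eta$ therefore produces arcs satisfying hypothesis 2. Proposition 5 completes the proof. ∎

### 5.4. Winding around the family $(n_1,n_2)$ with $n_1<n_2$

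**Proposition 7.** *Let $n_1<n_2$, with $n_2=n_1+2$ if $\lambda_0<0$. Then $\mathcal S$ is dense in any interval of heights $H>1$ on which (A) holds.*

*Existence.* The trapezoid unfolds to a translation surface of genus two with a single cone point, which comes from the obtuse corner. Time reversal acts as the hyperelliptic involution. Its five regular fixed points, the Weierstrass points, lie above the two base corners and the tip.

For rational $H$ the surface is square-tiled, and we use the following facts [16]. Each rational direction decomposes it into one or two cylinders of closed geodesics. A cylinder bounded on each side by a single saddle connection is the smaller of two. Each boundary of the larger one then consists of a boundary of the smaller one and of a third saddle connection $\gamma$. The midpoint of $\gamma$ is a Weierstrass point, and the four other regular ones lie on the core curves.

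Our family is a cylinder $C$, whose core $\sigma$ has holonomy $2(H+n_2,H+n_1)$ and passes through both base corners. Except at the one height where the two expressions for $w$ coincide, its boundary orbit meets the obtuse corner once per period. So at rational $H_0$ it is the smaller cylinder.

We claim that the polynomial $\sigma\wedge\gamma$ has a simple zero at $H_0$, for all but finitely many $H_0$. Holonomies are affine in $H$, and there are closed geodesics with holonomies $(4,0)$, $(0,4)$, $(2H+2,0)$ and $(0,2H+2)$. As homology has rank four, a class is determined by its holonomy as a function of $H$. Since $n_1\ne n_2$, only the multiples of $\sigma$ are parallel to $\sigma$ for all $H$.

The classes with zero intersection with $\sigma$ therefore give a fixed two-dimensional space of polynomials, of which $\sigma\wedge\gamma$ is a non-zero member. A multiple zero of such a polynomial is a zero of the Wronskian of this space. This proves the claim.

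For $H$ near $H_0$, rotate the surface so that $C$ is horizontal, with circumference $L$, and write $\gamma=(\gamma_1,\gamma_2)$. By the claim, $\gamma_2(H_0)=0\neq\gamma_2'(H_0)$.

Start from the base corner in the middle of the steep passage, with a small slope $\alpha$. The geodesic leaves $C$ after $k$ turns, at a fraction $\chi\in(0,1)$ of its boundary, where $1/|\alpha|$ is an affine function of $k+\chi$. It then runs alongside $\gamma$, and reaches its midpoint exactly when

$$\gamma_2(H)=\alpha\,\big(\gamma_1+2(1-\chi)L\big).$$

For each large $k$ and each sign of $\alpha$, the implicit function theorem gives an arc of solutions parameterised by $\chi$, with

$$k(H-H_0)=\pm(a_0-a_1\chi)+o(1),\qquad a_1\ne0 .\tag{14}$$

The sign is that of $\alpha$.

A geodesic joining two Weierstrass points extends to a closed geodesic symmetric under time reversal. This one stays at distance $|\alpha|L\min(\chi,1-\chi)$ from the cone point, to leading order, and a unit of $\epsilon$ corresponds to the distance $|\alpha|L$. For $\chi_0\le\chi\le1-\chi_0$ we thus obtain winding families with $\epsilon_1=\chi_0/2$, after assigning a fixed number of outer periods to the connecting piece. They can meet the tip only at the midpoint of $\gamma$, that is, for $\epsilon=0$.

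*Stability: the connecting piece.* As $k\to\infty$, its transfer matrix converges to that of a fixed symmetric path along $\gamma$. In the variables $(X,X')$ the limit is $PG_1^{-1}PG_1$, where $P=\operatorname{diag}(1,-1)$ and $G_1$ has rational entries.

If $U$ is the expanding direction at the entrance, then $PU$ is the contracting direction at the exit. Hypothesis 1 can therefore fail only if $G_1U$ is a coordinate axis. In that case $U$ is rational, and $T(w)^2-4$ is the square of a rational number.

Use $t=t_0(H)$ as variable, so that $\lambda_0=(n_2-n_1t^2)/(t-1)$. With $\lambda_e=t-3$ or $\lambda_e=t+1$ denoting the extreme flight, (4) gives

$$T(w)=2+4\lambda_0\Big(n_2+\frac{n_1}t\Big)+\frac{4n_1n_2}t\,\lambda_e(2\lambda_0-\lambda_e).$$

In both cases this function has simple poles at $t=0,1,\infty$ and no others, so it has degree three. If $T(w)^2-4$ were the square of a rational function, $T(w)$ would have the form $\Lambda+1/\Lambda$ and even degree. By Hilbert's irreducibility theorem [17], a rational function over $\mathbb Q$ which is not a square takes non-square values on a set of rationals dense in $\mathbb R$. Hypothesis 1 thus holds for a dense set of rational $H_0$.

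*Stability: the phase.* Let $\theta(H)=\Theta/w>0$, evaluated at $t=t_0$. This function is piecewise analytic, and no piece is constant, as analytic continuation shows.

- If $\lambda_0>0$, then $\theta\le\xi_0/w<1$, whereas $\Theta/|w|\to1$ as $H\to\infty$.
- If $\lambda_0<0$, then $\Theta\to0$ as $\lambda_0$ decreases to $-2b_2$, whereas $w\to3-t-1/n_2>0$.

We may therefore assume $\theta'(H_0)\neq0$. Since $w/|\eta|=k+\chi+\text{const}+o(1)$, equations (10) and (14) give

$$\Phi=\theta(H_0)\,k+\big(\theta(H_0)+a\big)\chi+\text{const}+o(1),\qquad a=\mp a_1\theta'(H_0).$$

Choose the sign of $\alpha$ so that $a>0$. For small $\chi_0$, the ranges of $\Phi$ on successive arcs then overlap by a fixed amount. Every large integer is crossed with a fixed margin along one of them, which is hypothesis 2. Proposition 5 completes the proof. ∎

## 6. Summary and perspectives

The set $\mathcal S$ is dense in each of the following ranges, where $n$ runs through the odd positive integers. Condition (A) for the fifth and seventh rows is verified in the appendix.

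| Range of $H$ | Orbits | Result used |
|---|---|---|
| $(-1,0)$ | diagonal planar | (5), both indices equal to $1$ |
| $(0,1)$ | slope $(m+1)/m$ | section 5.1 |
| $(n,\ n+1-\frac1{2n})$ | winding around $(n,n)$ | Proposition 6 |
| $(1.5,\ 1.605)$ | helical, and four passages | sections 4.1 and 4.2 |
| $(n+1-\frac1{2n},\ n+2-\frac2{n+2})$, with $H>1.605$ | winding around $(n,n+2)$ | Proposition 7 |
| $(n+2-\frac2{n+2},\ n+2-\frac1{n+2})$ | diagonal planar | (5), both indices equal to $n+2$ |
| $(n+2-\frac1{n+2},\ n+2)$ | winding around $(n,n+4)$ | Proposition 7 |

These ranges cover $(-1,\infty)$ apart from a discrete set. Since $\mathcal S$ is open, Theorem 2 completes the proof of Theorem 1. ∎

The heights at which the billiard is ergodic, or has non-zero Lyapunov exponents almost everywhere, thus form a nowhere dense set. In section 5.1 the period can be taken arbitrarily long. By Baire's theorem, infinitely many families therefore have wells for a residual set of $h\in(-1,0)$.

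Our argument gives no useful lower bound on the size of the islands attached to long orbits. It is thus compatible with simulations in which phase space appears entirely chaotic. It leaves open whether the complement of $\mathcal S$ has positive measure, and whether any single height gives an ergodic billiard.

## Appendix. Verification of condition (A)

Throughout, $t=t_0$ decreases with $H$, and $\lambda_0=(H^2-n_1n_2)/(H+n_1)$ increases. We omit the single height where $\lambda_0=0$. Since $\xi_0\le d$, the inequality $\xi_0<w$ follows from

$$\text{(i)}\quad b_1+b_2<3-t,\qquad\qquad \text{(ii)}\quad 2\lambda_0+b_1+b_2-t-1<0 .$$

### A.1. The family $(n,n+4)$

In the seventh range, $2<H^2-n(n+4)\le4$. Hence $\lambda_0>0$, $c_1=0$ and $w=\lambda_0+3-t$, so that only (i) is needed. For $n\ge3$ it follows from $t<1.52$.

For $n=1$ we compute directly. Write $t=2+e$ with $0\le e\le\frac1{11}$, so that $H=(3-e)/(1+e)$. Then

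$$(1+e)(w^2-\xi_0^2)=(1+e)(1+2e)^2-(3-e)\big(\tfrac15+3e\big)\ge0.4-3.8e>0 .$$

### A.2. The family $(n,n+2)$

In the fifth range, $\lambda_0>-1/2n^2$ and $t<\frac43$ for $n\ge3$. For $n=1$, $\lambda_0>-0.17$ and $t<1.77$. In both cases $\lambda_0>-2b_2$ and (i) hold.

The left side of (ii) equals

$$2H-\Big(2n+1-\frac1{2n}\Big)t+\frac1{2n+4}-1,$$

which increases with $H$. At the right endpoint it equals $-\frac16$ for $n=1$. For $n\ge3$, using $t>1+1/(n+1)$, it is less than

$$\frac{3n+2}{2n(n+1)}-\frac7{2(n+2)}<0 .$$

It remains to prove $c_1<c_2$ when $\lambda_0<0$. Put $g=\xi_0/(2\sqrt{b_1b_2})\in(0,1)$, $\omega=w/(2\sqrt{b_1b_2})$ and $Z=\sqrt{\omega^2-g^2}$. Then $c_i=8\sqrt{b_1b_2}\,I_i$, where

$$I_1=\int_0^{\arccos g}\sqrt{\cos^2u-g^2}\,du=(1-g^2)\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{\sqrt{1-(1-g^2)\sin^2\phi}},$$

$$I_2=\int_g^\omega\operatorname{arcsinh}\sqrt{u^2-g^2}\,du=\omega\operatorname{arcsinh}Z-\int_0^Z\sqrt{\frac{z^2+g^2}{z^2+1}}\,dz .$$

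The difference $I_2-I_1$ increases with $\omega$. It also increases with $g$. Indeed, $-2\,\partial I_1/\partial(g^2)$ is the complete elliptic integral

$$\int_0^\infty\frac{dz}{\sqrt{(z^2+g^2)(z^2+1)}},$$

while $-2\,\partial I_2/\partial(g^2)$ is the same integral taken over $[0,Z]$.

For $n\ge3$ we have $w>1$ and $2\sqrt{b_1b_2}<0.3$, so $\omega>2$. At $g=0$ and $\omega=2$,

$$I_2-I_1=2\operatorname{arcsinh}2-\sqrt5>0 .$$

For $n=1$, the quantities $g^2=(H/t)(3H-3t+1)$ and $\omega=(H-1)\sqrt{3t}$ both increase with $H$. At $H=1.605$ they exceed $0.46$ and $1.39$ respectively, so it suffices to treat these two values. Convexity of $s\mapsto(1-(1-g^2)s)^{-1/2}$ and the Cauchy–Schwarz inequality then give

$$I_1\le\frac\pi4(1-g^2)\,\frac{3+1/g}4<0.475,$$

$$I_2\ge\omega\operatorname{arcsinh}Z-\sqrt{Z\big(Z-(1-g^2)\arctan Z\big)}>1.4239-0.9459>0.477 .$$

Hence $c_1<c_2$.
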